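\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{cond}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\begin{center}
{\bf A SHORT PROOF OF STABILITY FOR CONSTRAINED\\ JUMP-DIFFUSION PROCESSES}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent{\bf Abstract}: Atar and Budhiraja proved that a jump-diffusion
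constrained to a polyhedral cone by a Lipschitz Skorohod map reaches a fixed
compact set in finite mean time, if its mean drift stays uniformly inside the
stability cone. The jumps need only a first moment. Their argument depends on
the construction of a $C^2$ Lyapunov function. We give an elementary proof that
needs no such construction. One rescaling of the Skorohod problem shows that the
drift erases the initial state in a time proportional to its norm. Over that
time the noise is of smaller order, and summing a geometric series finishes the
proof. The same estimate yields boundedness in probability and an invariant
probability measure.

\section{Introduction}

Let $G=\{x\in\R^n: x\cdot n_i\ge0,\ i=1,\ldots,p\}$ be a polyhedral cone whose
faces carry directions of constraint $d_1,\ldots,d_p$. Suppose that the
associated Skorohod map $\Gamma$ is Lipschitz with constant $\ell$. This note
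concerns the $G$-valued process $Z$ defined by
\begin{align}
X_t&=x+\int_0^t\beta(Z_s)ds+\int_0^ta(Z_s)dW_s
 +\int_{[0,t]\times E}h(\delta(Z_{s-},z))\,(N-q)(ds,dz)\nonumber\\
&\qquad+\int_{[0,t]\times E}h'(\delta(Z_{s-},z))\,N(ds,dz),\label{eq:X}\\
Z&=\Gamma(X),\label{eq:Z}
\end{align}
where $W$ is a Brownian motion and $N$ is a Poisson random measure with
intensity $q$. The remaining notation is explained in Section 2. Assume that the
mean drift of $X$ lies in the cone
\[
\calC\doteq\cone\{-d_1,\ldots,-d_p\},
\]
at distance at least $\kappa>0$ from its complement. We prove that the hitting
time $\tau_A$ of a suitable compact set $A$ satisfies
\begin{equation}\label{eq:main}
\EE_x\tau_A\le\frac{2\ell}{\kappa}\,|x|,\qquad x\in G.
\end{equation}
This contains the main result of Atar and Budhiraja
\cite[Theorem 2.13 and Remark 2.14]{AB}.

The role of $\calC$ was identified by Budhiraja and Dupuis \cite{BD}. For
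processes without jumps, Atar, Budhiraja and Dupuis \cite{ABD} proved stability
by means of a Lipschitz Lyapunov function and exponential moment bounds. Such
bounds are unavailable when the jumps have only a first moment, and \cite{AB}
extends instead the method of Dupuis and Williams \cite{DW}. A $C^2$ Lyapunov
function is built there from mollified differential inclusions, using measurable
selections and a limit theorem that relates the inclusions to the Skorohod
problem. Its increments along $Z$ are then estimated by Taylor expansion. This
is also the proof described in the survey \cite{BB}, and we know of no other in
this generality. For related stability results in the orthant see
\cite{Ke,KLL,PM}.

Our proof rests on the pathwise inequality
\begin{equation}\label{eq:intro}
|Z_t|\le(\ell|x|-\kappa t)^++\ell\sup_{s\le t}|M_s|,
\end{equation}
in which $M$ is the martingale part of $X$. At $t=\ell|x|/\kappa$ the first term
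vanishes and the second has mean $o(|x|)$. So, far from the origin, a step of
this length at least halves the expected norm. The expected lengths of
successive steps are then dominated by a geometric series, whose sum is the
right side of \eqref{eq:main}.

Several of the ideas are borrowed. Multiplying a constrained trajectory by an
increasing weight, and comparing the product with the zero solution, is a device
from \cite[Section 3]{ABD}. The weight there is affine and gives the bound
$\ell^2|x|^2/(\ell|x|+\kappa t)$, from which absorption at the origin is deduced
by iteration. The comparison of $Z$ with a noiseless path having the same drift
appears in \cite[Section 4]{ABD}. Steps of state-dependent length go back to
Malyshev and Men'shikov; see Meyn and Tweedie \cite{MT}. They underlie the fluid
limit method of Dai \cite{Dai}, and Budhiraja and Lee \cite{BL} combine that
method with a Lipschitz Skorohod map for networks with square integrable data.
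What we add is a weight fitted to the trajectory itself, which gives the linear
decay in \eqref{eq:intro} in one step, and the observation that this inequality
can replace the Lyapunov functions of both \cite{ABD} and \cite{AB}. No
stability result from the literature is used.

Section 2 states the hypotheses and results. Section 3 derives the two theorems
from a deterministic estimate, which is proved in Section 4. The appendix gives
the routine passage from tightness to an invariant measure.

We write $|\cdot|$ for the Euclidean norm of a vector or matrix, and
$\cone\{\cdot\}$ for the set of nonnegative linear combinations. A \emph{path}
is a right continuous function with left limits. The total variation measure of
a path $\eta$ is $d|\eta|$, and
$\osc(\psi;s,t)\doteq\sup_{u,u'\in[s,t]}|\psi(u)-\psi(u')|$.

\section{Setting and results}

The $n_i$ and $d_i$ are unit vectors with $d_i\cdot n_i>0$. For
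$x\in\partial G$, let $d(x)$ consist of the unit vectors in
$\cone\{d_i: x\cdot n_i=0\}$. Thus $d(\lambda x)=d(x)$ for $\lambda>0$, and
$d(0)$ consists of all unit vectors in $-\calC$.

\begin{defn}\label{def:sp}
Let $\psi$ be a path with $\psi(0)\in G$. A pair of paths $(\phi,\eta)$ solves
the Skorohod problem (SP) for $\psi$ if $\phi=\psi+\eta$ takes values in $G$,
$\eta$ has locally bounded variation, $\eta(0)=0$, and
$d\eta=\gamma\,d|\eta|$, where $\phi(s)\in\partial G$ and
$\gamma(s)\in d(\phi(s))$ for $d|\eta|$-almost every $s$.
\end{defn}

\begin{cond}\label{cond:lip}
Every path $\psi$ with $\psi(0)\in G$ has exactly one solution $(\phi,\eta)$.
For some $\ell\ge1$, the map $\Gamma:\psi\mapsto\phi$ satisfies
\begin{equation}\label{eq:lip}
\sup_{t\ge0}|\Gamma(\psi_1)(t)-\Gamma(\psi_2)(t)|
\le\ell\sup_{t\ge0}|\psi_1(t)-\psi_2(t)|.
\end{equation}
\end{cond}

Two consequences of the definition will be used freely. A solution on $[0,t]$
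becomes a solution on $[0,\infty)$ if all paths are held constant after $t$, so
\eqref{eq:lip} also holds with both suprema taken over $[0,t]$. And if
$\phi=\Gamma(\psi)$, then
$\phi(s+\cdot)=\Gamma(\phi(s)+\psi(s+\cdot)-\psi(s))$ for every $s\ge0$.

In \eqref{eq:X}, $W$ is a standard Brownian motion and $N$ is a Poisson random
measure on $\R_+\times E$, both relative to a filtration $(\calF_t)$. The
intensity is $q(ds,dz)=ds\,F(dz)$, with $F$ a $\sigma$-finite measure on the
Blackwell space $E$. The function $h:\R^n\to\R^n$ is continuous, has compact
support and equals the identity near $0$, and $h'(y)\doteq y-h(y)$. The
hypotheses on the coefficients are those of \cite{AB}.

\begin{cond}\label{cond:coef}
There are $\theta\in(0,\infty)$ and a measurable $\rho:E\to[0,\infty)$ with
$\int\rho^2dF<\infty$ such that, for all $y,y'\in\R^n$ and $z\in E$,
\begin{itemize}
\item[(i)] $|\beta(y)-\beta(y')|+|a(y)-a(y')|\le\theta|y-y'|$,\\
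$|h(\delta(y,z))-h(\delta(y',z))|\le\rho(z)|y-y'|$,\\
$|h'(\delta(y,z))-h'(\delta(y',z))|\le\rho^2(z)|y-y'|$;
\item[(ii)] $|\beta(y)|/(1+|y|)+|a(y)|\le\theta$,\quad
$|h(\delta(y,z))|\le\rho(z)$,\quad
$|h'(\delta(y,z))|\le\rho^2(z)\wedge\rho^4(z)$.
\end{itemize}
\end{cond}

Under Conditions \ref{cond:lip} and \ref{cond:coef}, Picard iteration gives a
unique strong solution of \eqref{eq:X}--\eqref{eq:Z} for each $x\in G$, and $Z$
is strong Markov \cite[Theorem 2.8]{AB}. This statement, which defines the
process, is the only result we take from \cite{AB}. The subscript in $\PP_x$ and
$\EE_x$ is the initial state, and $\tau_A\doteq\inf\{t\ge0:Z_t\in A\}$. The mean
drift is
\[
\tilde\beta(y)\doteq\beta(y)+\int_Eh'(\delta(y,z))F(dz).
\]

\begin{cond}\label{cond:cone}
There is $\kappa>0$ such that $\tilde\beta(y)+e\in\calC$ whenever $y\in G$ and
$|e|\le\kappa$.
\end{cond}

\begin{remark}
The stability hypothesis in \cite{AB} is that $\tilde\beta$ takes values in
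$\bigcup_{k=1}^\infty k\calC_1$, with $\calC_1$ a compact subset of the interior
of $\calC$. This implies Condition \ref{cond:cone}. Indeed, by compactness
$\calC$ contains the closed $\kappa$-neighborhood of $\calC_1$ for some
$\kappa>0$, and then $kv+e=k(v+e/k)\in\calC$ for $v\in\calC_1$ and
$|e|\le\kappa$. As in \cite{AB}, the drift may be unbounded and the noise may be
degenerate. We make no use of two further assumptions of that paper, namely its
Condition 2.1 and the requirement that $0$ be a proper vertex of $G$.
\end{remark}

Conditions \ref{cond:lip}--\ref{cond:cone} are in force from now on. The main
theorem is the following.

\begin{theorem}\label{th:rec}
There is $r\in(0,\infty)$ such that the compact set $A=\{y\in G:|y|\le r\}$
satisfies $\EE_x\tau_A\le2\ell|x|/\kappa$ for all $x\in G$. In particular,
$\EE_x\tau_A$ is bounded on compact subsets of $G$.
\end{theorem}

We also recover Theorem 2.16 and Corollary 2.17 of \cite{AB}, the other
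conclusions drawn there from the Lyapunov function.

\begin{theorem}\label{th:tight}
For every $m<\infty$, the laws $\PP_x(Z_t\in\cdot)$, with $t\ge0$, $x\in G$ and
$|x|\le m$, form a tight family.
\end{theorem}

\begin{cor}\label{cor:inv}
The process $Z$ has an invariant probability measure.
\end{cor}

\section{Proofs of the main results}

Compensating the last integral in \eqref{eq:X} gives
$X_t=x+\int_0^t\tilde\beta(Z_s)ds+M_t$, where
\[
M_t\doteq\int_0^ta(Z_s)dW_s+\int_{[0,t]\times E}\delta(Z_{s-},z)\,(N-q)(ds,dz).
\]
We need one estimate for the drift and one for $M$. The first is proved in
Section 4, and the second at the end of this section.

\begin{prop}\label{prop:decay}
Let $v:[0,\infty)\to\R^n$ be locally integrable, with $v(s)+e\in\calC$ for all
$s\ge0$ and $|e|\le\kappa$. Let $x\in G$ and
$\phi=\Gamma(x+\int_0^\cdot v(s)ds)$. Then
\[
|\phi(t)|\le(\ell|x|-\kappa t)^+,\qquad t\ge0.
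\]
\end{prop}

\begin{lemma}\label{lem:noise}
For each $\eps>0$ there are $K\in(0,\infty)$ and a nondecreasing L\'evy process
$S$ with $\EE S_1\le\eps$, neither depending on $x$, and a martingale $\hat M$,
such that for $0\le s\le t$,
\begin{equation}\label{eq:split}
\osc(M;s,t)\le\osc(\hat M;s,t)+S_t-S_s,\qquad
\EE_x\big[\osc(\hat M;s,t)^2\big]\le K(t-s).
\end{equation}
In particular, $\EE_x\osc(M;0,t)\le\sqrt{Kt}+\eps t$.
\end{lemma}

Fix a sample path and times $s\le t$. Proposition \ref{prop:decay} applies to
$\phi=\Gamma(Z_s+\int_0^\cdot\tilde\beta(Z_{s+u})du)$. Adding $M_{s+\cdot}-M_s$
to the argument of $\Gamma$ turns $\phi$ into $Z_{s+\cdot}$, so
$|Z_t-\phi(t-s)|\le\ell\sup_{s\le u\le t}|M_u-M_s|$ by \eqref{eq:lip}. This
gives \eqref{eq:intro} and
\begin{equation}\label{eq:key}
|Z_t|\le\big(\ell|Z_s|-\kappa(t-s)\big)^++\ell\,\osc(M;s,t),\qquad 0\le s\le t.
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{th:rec}]
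Take $K$ from Lemma \ref{lem:noise} with $\eps=\kappa/(4\ell^2)$, and put
\[
r\doteq\frac{16K\ell^3}{\kappa},\qquad
T(y)\doteq\frac{\ell|y|}{\kappa}\,1_{\{|y|\ge r\}}.
\]
If $|y|\ge r$, then \eqref{eq:key} on $[0,T(y)]$ and the lemma give
\[
\EE_y|Z_{T(y)}|\le\ell\sqrt{KT(y)}+\ell\eps T(y)
=\frac{\sqrt{r|y|}}4+\frac{|y|}4\le\frac{|y|}2.
\]
Hence
\begin{equation}\label{eq:half}
\EE_yT(Z_{T(y)})\le\tfrac12T(y),\qquad y\in G,
\end{equation}
both sides being zero when $|y|<r$. Define stopping times by $\sigma_0=0$ and
$\sigma_{j+1}=\sigma_j+T(Z_{\sigma_j})$. By \eqref{eq:half} and the strong
Markov property, $\EE_xT(Z_{\sigma_j})\le2^{-j}T(x)$. So
$\sigma\doteq\sum_{j\ge0}T(Z_{\sigma_j})$ has mean at most $2T(x)$, and is
almost surely finite. Each nonzero term of this sum is at least $\ell r/\kappa$,
so some term $T(Z_{\sigma_j})$ is zero. Then $Z_{\sigma_j}\in A$, and
$\tau_A\le\sigma_j\le\sigma$. Thus $\EE_x\tau_A\le2T(x)\le2\ell|x|/\kappa$.
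\end{proof}

For tightness we apply \eqref{eq:key} on intervals whose lengths halve as they
approach the time of observation.

\begin{proof}[\bf Proof of Theorem \ref{th:tight}]
Put $c=\kappa/(2\ell)$ and apply Lemma \ref{lem:noise} with $\eps=c/(16\ell)$.
Fix $t\ge0$, $|x|\le m$ and $L>2\ell m/c$. For $j\ge0$ let $L_j=2^jL$ and
$t_j=(t-L_j)^+$, and consider the event
\[
H\doteq\{\osc(M;t_j,t)\le4\eps L_j\ \text{ for all }j\ge0\}.
\]
We show by downward induction that $|Z_{t_j}|\le cL_j$ on $H$. This holds for
large $j$, since then $t_j=0$. Assume it for $j+1$, and use \eqref{eq:key} on
$[t_{j+1},t_j]$. If $t_{j+1}>0$, this interval has length $L_j$ and
$\ell|Z_{t_{j+1}}|\le\kappa L_j$, so the first term on the right of
\eqref{eq:key} vanishes. If $t_{j+1}=0$, that term is at most
$\ell m\le cL_j/2$. The second term is at most $4\ell\eps L_{j+1}=cL_j/2$, which
completes the induction. A last application of \eqref{eq:key}, on $[t_0,t]$,
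gives $|Z_t|\le\ell cL+cL/4\le\kappa L$ on $H$.

Since $S$ has stationary independent increments, the sequence
$(S_t-S_{t_j})_{j\ge0}$ has the law of $(S_{t-t_j})_{j\ge0}$. Also
$S_{t-t_j}\le S_{L_j}$. Therefore, by \eqref{eq:split} and Chebyshev's
inequality,
\begin{align*}
\PP_x(|Z_t|>\kappa L)
&\le\sum_{j\ge0}\PP_x\big(\osc(\hat M;t_j,t)>2\eps L_j\big)
 +\PP\big(S_{L_j}>2\eps L_j\text{ for some }j\big)\\
&\le\frac{K}{2\eps^2L}+\PP\Big(\sup_{u\ge L}\frac{S_u}u>2\eps\Big).
\end{align*}
This bound involves neither $t$ nor $x$. It tends to zero as $L\to\infty$,
because $S_u/u\to\EE S_1\le\eps$ almost surely by the law of large numbers.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem:noise}]
Choose $b\ge1$ with $4\int_{\{\rho>b\}}\rho^2dF\le\eps$. Condition
\ref{cond:coef}(ii) gives $|\delta|\le\rho+\rho^2$. Hence $|\delta|\le2\rho^2$
on $\{\rho>b\}$, and $|\delta|\le(1+b)\rho$ on $\{\rho\le b\}$. Define $\hat M$
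like $M$, with $E$ replaced by $\{\rho\le b\}$, and let
\[
S_t\doteq\int_{[0,t]\times\{\rho>b\}}2\rho^2(z)\,(N+q)(ds,dz).
\]
Then $S$ is a nondecreasing L\'evy process with $\EE S_1\le\eps$. Its increments
dominate those of $M-\hat M$ in norm, which proves the first inequality in
\eqref{eq:split}. By Doob's inequality and the isometry for stochastic
integrals,
\[
\EE_x\big[\osc(\hat M;s,t)^2\big]\le16\,\EE_x|\hat M_t-\hat M_s|^2
\le16\Big(\theta^2+(1+b)^2\int_E\rho^2dF\Big)(t-s),
\]
which is the second.
\end{proof}

\section{Decay of the constrained trajectories}

We first note that if $y\in G$ and $f:[0,t]\to\calC$ is integrable, then
\begin{equation}\label{eq:vertex}
\sup_{s\le t}\Big|\Gamma\Big(y+\int_0^\cdot f(u)du\Big)(s)\Big|\le\ell|y|.
\end{equation}
Indeed, $d(0)$ contains every unit vector of $-\calC$, so the pair
$(0,-\int_0^\cdot f)$ solves the SP for $\int_0^\cdot f$. Comparison with this
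solution through \eqref{eq:lip} gives \eqref{eq:vertex}. We apply this bound to
$\phi$ divided by the lowest line of slope $-\kappa$ that lies above the graph
of $|\phi|$.

\begin{proof}[\bf Proof of Proposition \ref{prop:decay}]
Fix $t$. We may assume that $\phi(t)\ne0$. Put
\[
R\doteq\sup_{s\le t}\big(|\phi(s)|+\kappa s\big),\qquad
g(s)\doteq\frac1{R-\kappa s},\quad 0\le s\le t.
\]
Since $\kappa t<R<\infty$, the function $g$ is positive, smooth and bounded, and
$\dot g=\kappa g^2$. By the choice of $R$, the function
$1-g(s)|\phi(s)|=g(s)(R-\kappa s-|\phi(s)|)$ has infimum zero on $[0,t]$. That
is,
\begin{equation}\label{eq:touch}
\sup_{s\le t}|g(s)\phi(s)|=1.
\end{equation}
Let $(\phi,\eta)$ be the solution of the SP for $x+\int_0^\cdot v$. The product
rule gives
\[
g(s)\phi(s)=\frac xR+\int_0^sf(u)du+\int_{(0,s]}g\,d\eta,
\qquad f\doteq g\,(v+\kappa g\phi).
\]
Multiplication by $g>0$ preserves $G$, $\partial G$ and the sets $d(\phi(s))$.
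The measure $g\,d\eta$ has the same direction $\gamma$ as $d\eta$, and its total
variation is $g\,d|\eta|$. So Definition \ref{def:sp} shows that
$g\phi=\Gamma(x/R+\int_0^\cdot f)$ on $[0,t]$. By \eqref{eq:touch} we have
$|\kappa g\phi|\le\kappa$, and hence $f$ takes values in $\calC$. Now
\eqref{eq:vertex} and \eqref{eq:touch} give $1\le\ell|x|/R$. Therefore
$|\phi(t)|+\kappa t\le R\le\ell|x|$.
\end{proof}

\section{Appendix}

\begin{proof}[\bf Proof of Corollary \ref{cor:inv}]
We check the Feller property and then use the Krylov--Bogoliubov argument. Let
$Z^x$ and $Z^y$ be driven by the same $(W,N)$, and put
$D=\sup_{s\le t}|Z^x_s-Z^y_s|$. By \eqref{eq:key} and Lemma \ref{lem:noise},
$\EE D<\infty$. Subtract the two copies of \eqref{eq:X} and use Condition
\ref{cond:coef}(i), writing $I=\int\rho^2dF$. The terms containing $\beta$ and
$h'$ together have expected supremum on $[0,t]$ at most $(\theta+I)t\,\EE D$.
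The other two integrals form a square integrable martingale $Q$ with $Q_0=0$.
The compensator $\langle Q\rangle$ of $|Q|^2$ is continuous, and
$\langle Q\rangle_t\le(\theta^2+I)tD^2$. For such a martingale, Lenglart's
inequality states that $\EE\sup_{s\le t}|Q_s|\le3\,\EE\langle Q\rangle_t^{1/2}$
\cite[Chapter IV, \S4]{RY}. By \eqref{eq:lip},
\[
\EE D\le\ell|x-y|+\ell\Big((\theta+I)t+3\sqrt{(\theta^2+I)t}\Big)\EE D.
\]
So $\EE D\le2\ell|x-y|$ for all $t$ below a threshold independent of $x$ and
$y$. The transition operator $P_t$ therefore preserves $C_b(G)$ for small $t$,
and by the semigroup property for all $t$.

By Theorem \ref{th:tight}, the measures
$\mu_k=k^{-1}\int_0^k\PP_0(Z_s\in\cdot)ds$ have a weak limit point $\mu$ as
$k\to\infty$. For $f\in C_b(G)$ we have
$|\mu_k(P_tf)-\mu_k(f)|\le2t\|f\|_\infty/k$. Hence $\mu(P_tf)=\mu(f)$, and $\mu$
is invariant.
\end{proof}

\end{document}
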